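\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{DEF}[thm]{Definition}

\newcommand{\Hom}{\mathtt{Hom}\,}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\nea}{\nearrow}
\newcommand{\sea}{\searrow}

\title[Complexes of graph homomorphisms with a fixed target]{The homotopy types of complexes of graph homomorphisms with a fixed target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a dichotomy for every finite connected graph $H$. Either all connected components of all complexes $\Hom(G,H)$ are aspherical, or every finite connected complex is homotopy equivalent to such a component. A finite combinatorial test decides between the two cases, and in the second case $H$-recolouring is PSPACE-complete.

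For the circular clique $K_{p/q}$ the second case occurs exactly when $p/q\ge4$. Below this threshold, and for connected $G$, each component is contractible or homotopy equivalent to $S^1$.
\end{abstract}

\maketitle

\section{Introduction}

The vertices of Lov\'asz' complex $\Hom(G,H)$ are the graph homomorphisms $G\to H$, and its cells record how one homomorphism can be changed into another. Its topology is used both for obstructions to colourings \cite{BK} and in the study of recolouring \cite{Wr}.

\v{C}uki\'c and Kozlov \cite{CK} proved that each component of $\Hom(C_m,C_n)$ has the homotopy type of a point or a circle. Fujii, Iwamasa, Kimura, Nozaki and Suzuki \cite{FIKNS} replaced $C_m$ by any connected graph. The most general result known to us is due to Fujii, Kimura and Nozaki \cite{FKN} and, independently, Matsushita \cite{Ma}: if $G$ is connected and $H$ is a simple graph without $4$-cycles, then each component of $\Hom(G,H)$ is homotopy equivalent to a wedge of circles. The central step in these three papers is to show that the components are \emph{aspherical}, that is, $\pi_k=0$ for all $k\ge2$. This fails for $\Hom(K_2,K_4)\cong S^2$. It is therefore natural to ask for which targets it holds, and what happens for the others.

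Our main result, Theorem~\ref{main}, answers both questions. Asphericity holds for all $G$ exactly when a finite poset attached to $H$ carries a structure which we call a symmetric flag flow. For every other target, \emph{every} finite connected homotopy type occurs as a component. Thus one non-zero higher homotopy group of one complex $\Hom(G,H)$ forces all homotopy types to appear. It also forces $H$-recolouring to be PSPACE-complete (Corollary~\ref{pspace}). Hardness was known for cliques \cite{BC}, circular cliques \cite{BMMN}, and certain quadrangulations and triangulations \cite{LNS}, and Lee, Noel and Siggers \cite{LNS} expected two-dimensional holes to cause hardness in general.

Unlike \cite{FKN,Ma}, the general theorem does not compute fundamental groups. For circular cliques we obtain the full conclusion of \cite{CK} in the optimal range $p/q<4$, see Theorem~\ref{circ}.

Earlier universality theorems are of a different kind. Dochtermann \cite{Do} fixes the source and varies the target. The dichotomies of Schnider and Weber \cite{SW} and of Meyer \cite{Me} fix the target, but allow the solution space to be projected to a subset of the variables. Their dividing line is NP-completeness, so $K_3$ lies on their universal side.

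Our proof is based on flows, which are systems of mutually compatible moves on a poset. We show that a connected poset is homotopy equivalent to the fixed set of a flow whenever this set is non-empty. We apply this to spaces of loops, where a fixed element always exists, and then use the local-to-global theorem for Helly graphs \cite{CCHO}. Flag conditions on posets are used in a related way by Haettel \cite{Ha}. If a maximal flow is not flag, we extract from it gadgets for ``not both'' and ``at least one''. The use of such gadgets, anchored by frozen vertices, goes back to the hardness proofs in \cite{BC,LNS}.

\section{Basic notations and definitions}

Graphs are finite and undirected, and may have loops.\\
$\circ$ $\mathtt N(v)$ is the set of neighbours of $v$. A graph is \emph{stiff} if $\mathtt N(v)\subseteq\mathtt N(w)$ implies $v=w$.\\
$\circ$ Topological terms applied to a poset $Y$ refer to its order complex $|Y|$. We write $Y^P$ for the poset of monotone maps $P\to Y$. Comparable maps are homotopic, by a homotopy which is stationary where they agree.\\
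$\circ$ A \emph{conditional lattice} is a finite poset in which any two elements with a common upper bound have a join. Then every non-empty set which is bounded above has a join, and every non-empty set which is bounded below has a meet.

\begin{DEF}
The cells of $\Hom(G,H)$ are the functions $\eta$ from $V(G)$ to the non-empty subsets of $V(H)$ such that $\eta(v)\times\eta(w)\subseteq E(H)$ whenever $(v,w)\in E(G)$. They are ordered by pointwise inclusion.
\end{DEF}

We use the nerve theorem and Quillen's fibre lemma \cite{Bj}. The latter says that a monotone map $\pi:P\to Q$ is a homotopy equivalence if all $\pi^{-1}(Q_{\le q})$ are contractible, or if all $\pi^{-1}(Q_{\ge q})$ are. We also need four known results.

\begin{enumerate}
\item[(R1)] \cite{Ko} If $\mathtt N(v)\subseteq\mathtt N(w)$ in $H$ and $v\ne w$, then $\Hom(G,H-v)\hookrightarrow\Hom(G,H)$ is a homotopy equivalence. Such \emph{folds} reduce any $H$ to a stiff graph.
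\item[(R2)] \cite{BD} Suppose that in a finite family of sets, for any three points, the members containing at least two of them have a common point. Then the family has the \emph{Helly property}: pairwise intersecting members have a common point.
\item[(R3)] \cite[Theorem 3.5]{CCHO}, \cite[Section 4]{CCGHO} If the maximal cliques of a finite connected simple graph have the Helly property, then the universal cover of its clique complex is contractible.
\item[(R4)] \cite{MN} If $W$ is a simply connected finite-dimensional complex, $p$ is a prime and $\widetilde H_*(W;\mathbb Z/p)\neq0$, then infinitely many homotopy groups of $W$ are non-zero.
\end{enumerate}

Let $J_n$ be the poset on $\{0,\dots,2n\}$ in which each even number lies below the adjacent odd numbers. Then $J_n^k$ is the face poset of the cube $[0,1]^k$ cut into $n^k$ equal cubes.

\begin{lem}\label{grid}
Let $Y_0\subseteq Y$ be finite posets. Every map $g:([0,1]^k,\partial)\to(|Y|,|Y_0|)$ is homotopic, as a map of pairs, to a monotone map $f:J_n^k\to Y$ for some $n$. Moreover, $f$ lies in the same component of $Y^{J_n^k}$ as a constant map.
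\end{lem}
\begin{proof}
For a cell $c$, let $S(c)$ be the set of $y\in Y$ whose open star contains the images of all closed cells meeting $c$. For large $n$ this is a non-empty chain. It shrinks as $c$ grows, so $f(c)=\min S(c)$ is monotone. For each point $z$ of the cube, $|f|(z)$ lies in the smallest simplex containing $g(z)$, so the linear homotopy works. Finally, the maps $j\mapsto\min(j,m)$, with the minimum of integers, join the identity of $J_n$ to a constant through comparable monotone maps.
\end{proof}

\section{Closed sets in place of cells}\label{closed}

For $A\subseteq V(H)$, let $A^\perp$ be the set of common neighbours of $A$. Put
\[
X(H)=\{A\subseteq V(H)\mid A=A^{\perp\perp},\ A\ne\emptyset,\ A^\perp\ne\emptyset\},
\]
ordered by inclusion. This is Lov\'asz' poset of closed sets. It is a conditional lattice whose meets are the non-empty intersections, and $x\mapsto x^\perp$ is an order-reversing involution of it.

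Write $x\perp y$ if $x\le y^\perp$. This relation is symmetric. If $x\perp y$ and $x'\perp y$, then $x\vee x'$ exists and $x\vee x'\perp y$.

\begin{lem}\label{model}
If $G$ has no isolated vertices, then $\Hom(G,H)$ is homotopy equivalent to the poset of all $z\in X(H)^{V(G)}$ with $z_v\perp z_w$ for all $(v,w)\in E(G)$.
\end{lem}
\begin{proof}
Replacing each $\eta(v)$ by $\eta(v)^{\perp\perp}$ is a monotone retraction onto this poset, and it lies above the identity.
\end{proof}

\section{Flows}

\begin{DEF}
A \emph{flow} on a conditional lattice $Y$ is a pair of reflexive transitive relations $\nea$ and $\sea$, contained in $\le$ and $\ge$ respectively, such that:
\begin{enumerate}
\item[(F1)] if $x\nea x'$, $x\le y$ and $x'\vee y$ exists, then $y\nea x'\vee y$;
\item[(F2)] if $x\nea x'$ and $x\le y$, then $y\sea y'$ for some $y'\ge x$ such that $x'\vee y'$ exists;
\item[(F3)] if $x\nea y\sea x$, then $x=y$.
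\end{enumerate}
We also require the duals \textup{(F1$^*$)} and \textup{(F2$^*$)}, obtained by reversing the order and exchanging $\nea$ with $\sea$. A flow on $X(H)$ is \emph{symmetric} if $x\nea y$ is equivalent to $x^\perp\sea y^\perp$.
\end{DEF}

Axiom (F2) says that anything which blocks a move can itself move out of the way. Taking both relations to be equality gives the \emph{trivial} flow.

\begin{lem}\label{basic}
Every flow has the following properties and their duals.
\begin{enumerate}
\item[(a)] If $x\nea x'\le y$ and $y\sea y'\ge x$, then $x'\le y'$.
\item[(b)] If $x\nea x'$ and $x\nea x''$, then $x'\vee x''$ exists and $x\nea x'\vee x''$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $z=x'\vee y'\le y$. Then $y'\nea z$ by (F1) and $z\sea y'$ by (F1$^*$), so $z=y'$.

(b) By (F2), $x''\sea y'$ for some $y'\ge x$ such that $x'\vee y'$ exists. By (a), $y'=x''$. Now use (F1) and transitivity.
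\end{proof}

By (b) we may define, for $x\le y$,
\begin{align*}
\up(x)&=\max\{z\mid x\nea z\},&\alpha(x,y)&=\max\{z\le y\mid x\nea z\},\\
\dn(y)&=\min\{z\mid y\sea z\},&\beta(x,y)&=\min\{z\ge x\mid y\sea z\}.
\end{align*}
By (F1) and (F1$^*$), the functions $\alpha$ and $\beta$ are monotone in both arguments. In (F2) one can always take $y'=\beta(x,y)$, and dually.

\begin{DEF}
An element $x$ is \emph{fixed} if $\up(x)=x=\dn(x)$. The fixed elements form the subposet $\Fix(Y)$. A pair $(x,y)$ with $x\le y$ is \emph{neutral} if $\alpha(x,y)=x$ and $\beta(x,y)=y$.

The flow is \emph{flag} if the following condition and its dual hold: whenever $(x,y_1)$, $(x,y_2)$, $(x,y_3)$ are neutral and any two of the $y_i$ have an upper bound, all three have an upper bound.
\end{DEF}

\begin{lem}\label{inherit}
Let $Y$ carry a flow, let $V$ be a finite set, and let $Z\subseteq Y^V$ be defined by conditions of the forms
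\[
\textup{(i) } z_v\le z_w,\qquad\textup{(ii) } a\le z_v\le b,\qquad\textup{(iii) } z_v\perp z_w,\qquad\textup{(iv) } \textstyle\bigwedge_{v\in C}z_v\text{ exists}.
\]
Form \textup{(iii)} is allowed only for a symmetric flow on $Y=X(H)$. Then $Z$ is a conditional lattice, the coordinatewise relations form a flow on it, and $\vee,\wedge,\alpha,\beta$ are computed coordinatewise. If the flow on $Y$ is flag and \textup{(iv)} is not used, then the flow on $Z$ is flag.
\end{lem}
\begin{proof}
Condition (i) is preserved by monotone operations. The other conditions hold for any tuple lying between two elements of $Z$. So $Z$ contains the coordinatewise join of two elements which are bounded above in $Z$, and dually. It also contains the coordinatewise $\alpha$ and $\beta$ of comparable elements. This gives everything except (F2), (F2$^*$) and the last statement.

For (F2), let $z\nea z'$ and $z\le y$ in $Z$, and put $y'=\beta(z,y)$. The coordinatewise join of $z'$ and $y'$ exists and satisfies (i), (ii) and (iv). For (iii) it is enough to show $z'_v\perp y'_w$. Since $z_v\le y_w^\perp$ and $z'_v\le z_w^\perp$, we have
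\[
z'_v=\alpha(z_v,z'_v)\le\alpha(y_w^\perp,z_w^\perp)=\beta(z_w,y_w)^\perp=(y'_w)^\perp .
\]

For (F2$^*$), let $z\sea z'$ and $y\le z$, and put $y'=\alpha(y,z)$. The coordinatewise meet of $z'$ and $y'$ exists and satisfies (i), (ii) and (iii). For (iv), write $m(z)=\bigwedge_{v\in C}z_v$. We have $m(z)\sea m(z)\wedge z'_v$ for each $v\in C$, so $m(z)\sea m(z')$ by Lemma~\ref{basic}(b). Hence $\alpha(m(y),m(z))\wedge m(z')$ exists. It lies below $y'_v\wedge z'_v$ for all $v\in C$.

Finally, neutral pairs in $Z$ are neutral in each coordinate. So the triple join or meet required for flagness exists coordinatewise, and it satisfies (i) and (ii). A meet clearly satisfies (iii). A triple join satisfies (iii) because the three pairwise joins do.
\end{proof}

In particular, $Y^P$ carries a flow for every finite poset $P$.

\begin{prop}\label{fix}
If $Y$ is connected and $\Fix(Y)\ne\emptyset$, then $\Fix(Y)\hookrightarrow Y$ is a homotopy equivalence.
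\end{prop}
\begin{proof}
Let $Y^+$ be the set of elements which lie above some fixed element.

\smallskip
\noindent{\it Claim 1.} On $Y^+$ the maps $\dn$ and $r=\up\circ\dn$ are monotone, and $r$ takes values in $\Fix(Y)$.

\begin{proof}[Proof of Claim 1]
Let $s\le y$ with $s$ fixed. By (F2$^*$), $s\wedge\dn(y)$ exists. By (F1$^*$), $s\sea s\wedge\dn(y)$, so $s\le\dn(y)$. If also $y\le y'$, then $y\wedge\dn(y')$ therefore exists. Since $y\sea y\wedge\dn(y')$, we get $\dn(y)\le\dn(y')$.

Put $a=\dn(y)$ and $a'=\dn(y')$. As $\dn(a')=a'$, axioms (F2) and (F1) give $a'\nea a'\vee\up(a)$. Hence $\up(a)\le\up(a')$.

Finally let $b=\up(a)$, so that $\up(b)=b$. We have $a=\dn(a)\le\dn(b)$ and $a\nea b\sea\dn(b)$. By Lemma~\ref{basic}(a), $b=\dn(b)$.
\end{proof}

Let $P$ be a finite poset. For $f,f'\in Y^P$ write $f\leadsto f'$ if a sequence of steps $\nea$ and $\sea$ leads from $f$ to $f'$. Say that $f$ \emph{settles} if $f\leadsto f'$ for some $f'\in\Fix(Y)^P$.

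\smallskip
\noindent{\it Claim 2.} If $f$ settles and $g$ is comparable with $f$, then $g$ settles.

\begin{proof}[Proof of Claim 2]
Suppose $f\nea f'$. If $g\le f$, then $g\le f'$. If $g\ge f$, then $g\sea\beta(f,g)\nea\beta(f,g)\vee f'$. In both cases $g\leadsto g'$ for some $g'$ comparable with $f'$. The same holds for a step $f\sea f'$. By induction we may therefore assume $f\in\Fix(Y)^P$, and by duality $g\ge f$. Then $g\sea\dn\circ g\nea r\circ g\in\Fix(Y)^P$ by Claim~1.
\end{proof}

The constant maps lie in one component of $Y^P$, and one of them settles. By Lemma~\ref{grid}, every map $([0,1]^k,\partial)\to(|Y|,|\Fix(Y)|)$ is thus represented by a monotone map which settles. Steps do not change values in $\Fix(Y)$, so this map is homotopic into $|\Fix(Y)|$ relative to the boundary. As this holds for all $k$, Whitehead's theorem applies.
\end{proof}

\begin{prop}\label{asph}
A connected conditional lattice $Y$ with a flag flow is aspherical.
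\end{prop}
\begin{proof}
\noindent{\it Claim 1.} The statement holds if $Q=\Fix(Y)$ is non-empty.

\begin{proof}[Proof of Claim 1]
By Proposition~\ref{fix}, $Y\simeq Q$. The retraction $r$ from its proof shows that a subset of $Q$ which is bounded above in $Y$ has a join in $Q$, and dually. So $Q$ is a conditional lattice. Comparable elements of $Q$ form neutral pairs, so the trivial flow on $Q$ is flag. From now on we work in $Q$.

Let $\Gamma$ be the intersection graph of the intervals of $Q$. Intervals $[a_i,b_i]$ meet pairwise exactly when $a_i\le b_j$ for all $i,j$, and then their intersection is the interval $[\bigvee a_i,\bigwedge b_i]$. By the nerve theorem, $Q$ is homotopy equivalent to the clique complex of $\Gamma$. By (R3), it remains to check the hypothesis of (R2) for the maximal cliques.

Take three intervals $[a_i,b_i]$. If two of them are disjoint, every clique containing two of the three contains the remaining one. Otherwise the three elements $a_i\vee a_j$, $i\ne j$, lie below $b_1$, and any two of them have a lower bound. By flagness they have a common lower bound $a$. Dually, the elements $b_i\wedge b_j$ have a common upper bound $b$, and $a\le b$. An interval $[a',b']$ which meets two of the three satisfies $a\le b'$ and $a'\le b$, so it meets $[a,b]$. Hence $[a,b]$ belongs to every maximal clique containing two of the three.
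\end{proof}

In general, choose $p\in Y$ with $\dn(p)=p$. Consider the monotone maps $J_n\to Y$ which send $0$ and $2n$ to $p$, and let $\Omega_n$ be the component of the constant map among them. By Lemma~\ref{inherit}, $\Omega_n$ has a flag flow.

\smallskip
\noindent{\it Claim 2.} $\Omega_n$ has a fixed element.

\begin{proof}[Proof of Claim 2]
Define $p=p_0\nea p_1\sea p_2\nea\cdots$ by applying $\up$ and $\dn$ alternately. Put $\gamma(j)=p_{\min(j,2n-j)}$. The loops $j\mapsto p_{\min(j,2n-j,m)}$, $0\le m\le n$, show that $\gamma\in\Omega_n$.

Suppose $\gamma\nea\gamma'$. Then $\gamma'(j)=\gamma(j)$ for odd $j$. For even $j$ with $0<j\le n$ we have $p_j\nea\gamma'(j)\le p_{j-1}\sea p_j$, so $\gamma'(j)=p_j$ by Lemma~\ref{basic}(a). The case $j>n$ is symmetric, so $\gamma'=\gamma$. The dual argument applies when $\gamma\sea\gamma'$.
\end{proof}

So every $\Omega_n$ is aspherical. Let $k\ge3$. By Lemma~\ref{grid}, an element of $\pi_k(Y,p)$ is represented by a monotone map $J_n^k\to Y$ sending the boundary to $p$. View it as a map $J_n^{k-1}\to\Omega_n$. It is null-homotopic relative to the boundary, since $\pi_{k-1}(\Omega_n)=0$. Composing with the evaluation $|\Omega_n|\times|J_n|\to|Y|$, we get $\pi_k(Y)=0$.

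The universal cover $W$ of $|Y|$ is therefore a finite-dimensional $K(A,2)$, where $A=\pi_2(Y)$. Its rational homology in degree $2j$ is the $j$-th symmetric power of $A\otimes\mathbb Q$, so $A$ is a torsion group. If $A=H_2(W)$ had an element of prime order $\ell$, then $H_3(W;\mathbb Z/\ell)\ne0$, contradicting (R4). Hence $A=0$.
\end{proof}

\section{Systems of switches}

Throughout this section $H$ is stiff and connected and has an edge. We fix a symmetric flow on $X=X(H)$ which is \emph{maximal}, meaning that no symmetric flow has a strictly larger relation $\nea$.

\begin{DEF}
A \emph{switch} is a neutral pair $e=(a,b)$ with $a<b$. Then $\bar e=(b^\perp,a^\perp)$ is also a switch. For pairs $e=(a,b)$ and $e'=(a',b')$ with $a\le b$ and $a'\le b'$, we say that
\begin{itemize}
\item $e$ \emph{clashes} with $e'$ if $a\perp b'$ and $b\perp a'$, but not $b\perp b'$;
\item $e\Rightarrow e'$ if $a^\perp\wedge a'$ exists and, for $t\in[a',b']$, the meet $b^\perp\wedge t$ exists exactly when $t=b'$.
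\end{itemize}
\end{DEF}

\begin{lem}\label{clash}
For every switch $e$ there are chains of switches $e=e_0\Rightarrow\dots\Rightarrow e_k$ and $e=e'_0\Rightarrow\dots\Rightarrow e'_l$, with $k,l\ge0$, such that $e_k$ clashes with $e'_l$.
\end{lem}
\begin{proof}
Let $E$ be the set of switches reachable from $e$, and suppose that no two members of $E$, equal or not, clash. Call $(x,x')$ a \emph{step} if $x\nea x'$, or if $x'=x\vee b$ for some $(a,b)\in E$ with $a\le x$. Let $\nea'$ be the transitive closure of the steps, and let $x\sea'y$ mean $x^\perp\nea'y^\perp$. The pair $e$ belongs to $\nea'$ but not to $\nea$. So we obtain a contradiction once we show that this is a flow. The dual axioms follow by symmetry.

\smallskip
\noindent{\it Axiom} (F1) holds for steps, and hence for their composites.

\smallskip
\noindent{\it Axiom} (F2). Consider first a step $(x,x\vee b)$ coming from $(a,b)\in E$, and let $y\ge x$. Choose $y'\in[x,y]$ maximal such that $y'\vee b$ exists, and put $y''=\beta(y',y)$. It is enough to show $y''\sea'y'$, so assume $y'<y''$.

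We check that $(y',y'')$ is neutral. Clearly $\beta(y',y'')=y''$. Suppose $y'\nea z\le y''$. By (F2), $y'\vee b\sea w$ for some $w\ge y'$ such that $z\vee w$ exists. Then $b\sea b\wedge w\ge a$, so $b\le w$ because $(a,b)$ is neutral. Thus $z\vee b$ exists, and $z=y'$ by maximality.

So $e'=((y'')^\perp,(y')^\perp)$ is a switch. The choice of $y'$ gives $(a,b)\Rightarrow e'$. Hence $e'\in E$, and $y''\sea'y'$.

Now suppose that (F2) holds for $x\nea'x'$ and for $x'\nea'x''$, and let $y\ge x$. Choose $y\sea'y_1\ge x$ such that $x'\vee y_1$ exists. Then choose $x'\vee y_1\sea'y_2\ge x'$ such that $x''\vee y_2$ exists. By (F1$^*$), $y\sea'y_1\wedge y_2\ge x$, and this element has a join with $x''$.

\smallskip
\noindent{\it Axiom} (F3). If $x\nea'y\sea'x$ and $x\ne y$, then $(x,y)$ and $(y^\perp,x^\perp)$ are clashing pairs in $\nea'$. If a composite clashes with $(z,z')$, then so does the first of its steps whose upper end $t$ fails $t\perp z'$. If a step $(x,x\vee b)$ coming from $(a,b)\in E$ clashes with $(z,z')$, then so does $(a,b)$. We thus obtain two clashing pairs, each of which lies in $\nea$ or in $E$.

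They are not both in $E$, so we may call them $x\nea x'$ and $(z,z')$. By (F1), $(z')^\perp\nea x'\vee(z')^\perp\le z^\perp$. Applying $\perp$ gives $z'\sea w$ with $z\le w<z'$. This is impossible if $(z,z')$ is neutral. By Lemma~\ref{basic}(a), it is also impossible if $z\nea z'$.
\end{proof}

For a neutral pair $e=(a,b)$ put
\[
D(e)=\{t\in[a,b]\mid\beta(a,t)=t=\alpha(t,b)\}.
\]
This set contains $a$ and $b$. For $t\in D(e)$ the pairs $(a,t)$ and $(t,b)$ are neutral, by monotonicity of $\alpha$ and $\beta$.

\begin{DEF}
A \emph{system} consists of finitely many variables $v$, each with a neutral pair $e_v=(a_v,b_v)$, together with
\begin{itemize}
\item some pairs $\{v,w\}$, called \emph{exclusions}, such that $a_v\perp b_w$ and $b_v\perp a_w$;
\item some non-empty sets $C$ of variables, called \emph{clauses}, such that $a_v\wedge\bigwedge_{w\in C\setminus\{v\}}b_w$ exists for each $v\in C$.
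\end{itemize}
Its poset $S$ of \emph{solutions} consists of all $t\in\prod_v[a_v,b_v]$ such that $t_v\perp t_w$ for each exclusion and $\bigwedge_{v\in C}t_v$ exists for each clause. The solutions with $t_v\in D(e_v)$ for all $v$ form the subposet $S^\circ$.
\end{DEF}

\begin{lem}\label{graph}
For every system there is a connected graph $G$ such that $S$ is homotopy equivalent to a union of components of $\Hom(G,H)$.
\end{lem}
\begin{proof}
Put $b_C=\bigwedge_{v\in C}b_v$. Start with a copy of $H$. For each clause $C$ add a vertex adjacent to all vertices in $b_C^\perp$. Join $C$ to $C'$ if there is an exclusion $\{v,w\}$ with $v\in C$ and $w\in C'$.

If a cell of $\Hom(H,H)$ contains the identity and has $y$ in its value at $x$, then $\mathtt N(x)\subseteq\mathtt N(y)$. Since $H$ is stiff, the identity is an isolated point. So the cells of $\Hom(G,H)$ which restrict to the identity on $H$ form a union of components. As in Lemma~\ref{model}, this union is homotopy equivalent to the poset $T$ of families $z_C\in X$ with $z_C\le b_C$ and with $z_C\perp z_{C'}$ for adjacent $C,C'$.

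Define monotone maps $\varphi:S\to T$ and $\psi:T\to S$ by
\[
\varphi(t)_C=\bigwedge_{v\in C}t_v,\qquad\psi(z)_v=a_v\vee\bigvee_{C\ni v}z_C\le b_v .
\]
The tuple $\psi(z)$ satisfies an exclusion $\{v,w\}$ because $a_v\perp b_w$, $b_v\perp a_w$, and $z_C\perp z_{C'}$ for $C\ni v$, $C'\ni w$. It satisfies a clause $C$ because $z_C$ is a lower bound. Finally, $\psi\varphi\le\mathrm{id}$ and $\varphi\psi\ge\mathrm{id}$.
\end{proof}

\begin{lem}\label{reduce}
The inclusion $S^\circ\hookrightarrow S$ is a homotopy equivalence onto a union of components.
\end{lem}
\begin{proof}
By Lemma~\ref{inherit}, $S$ carries a flow, and clearly $S^\circ\subseteq\Fix(S)$. By Proposition~\ref{fix} it is enough to show that $S^\circ$ is a union of components of $\Fix(S)$. So let $t\in S^\circ$ and $s\in\Fix(S)$ be comparable. They form a neutral pair in $S$, hence in every coordinate. We show that $s\in S^\circ$.

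\smallskip
\noindent{\it Case 1: $s\ge t$.} We have $\beta(a_v,s_v)\ge\beta(a_v,t_v)=t_v$, so $\beta(a_v,s_v)=\beta(t_v,s_v)=s_v$. Put $s'_v=\alpha(s_v,b_v)$. For an exclusion $\{v,w\}$,
\[
s'_v\le\alpha(s_w^\perp,a_w^\perp)=\beta(a_w,s_w)^\perp=s_w^\perp ,
\]
and likewise $s'_w\perp s_v$. Thus $s_v\nea s'_v\le s_w^\perp\sea(s'_w)^\perp\ge s_v$, and Lemma~\ref{basic}(a) gives $s'_v\perp s'_w$. The clauses hold for $s'$ since $s'\ge s$. So $s\nea s'$ in $S$, whence $s'=s$.

\smallskip
\noindent{\it Case 2: $s\le t$.} Dually, $\alpha(s_v,b_v)=s_v$ for all $v$. Put $s'_v=\beta(a_v,s_v)$. The exclusions hold for $s'$ since $s'\le s$. Let $C$ be a clause, let $m=\bigwedge_{w\in C}s_w$, and fix $v\in C$. Put $c=s_v\wedge\bigwedge_{w\in C\setminus\{v\}}b_w\ge m$. By the definition of a clause, $c\wedge s'_v$ exists, and $c\sea c\wedge s'_v$. By (F2$^*$), $\alpha(m,c)\wedge s'_v$ exists.

But $\alpha(m,c)\le\alpha(s_w,b_w)=s_w$ for all $w\in C$, so $\alpha(m,c)=m$. Hence $m\sea m\wedge s'_v$, and $\dn(m)\le s'_v$. This holds for every $v\in C$, so $s'$ satisfies the clause. Thus $s\sea s'$ in $S$, whence $s'=s$.
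\end{proof}

Let $B$ be a simple graph whose vertices are partitioned into \emph{blocks} of size two or three. Let $I(B)$ be the poset of independent sets of $B$ which meet every block.

\begin{prop}\label{simulate}
If the maximal flow is not flag, then for every such $B$ there is a connected graph $G$ such that $I(B)$ is homotopy equivalent to a union of components of $\Hom(G,H)$.
\end{prop}
\begin{proof}
By Lemmas~\ref{graph} and~\ref{reduce}, we need a system with $S^\circ\simeq I(B)$.

\smallskip
\noindent{\it Claim 1.} There are switches $e^i=(a_i,b_i)$, $i=1,2,3$, with $D(e^i)=\{a_i,b_i\}$, such that $a_1\wedge a_2\wedge a_3$ does not exist, but does exist after any one $a_i$ is replaced by $b_i$.

\begin{proof}[Proof of Claim 1]
Since the flow is symmetric, the dual flag condition fails. This gives three switches with $b_1=b_2=b_3$ and the stated property of meets. Among all triples of switches with this property, choose one which minimizes the total size of the intervals $[a_i,b_i]$. Suppose that, say, $t\in D(e^1)\setminus\{a_1,b_1\}$. If $t\wedge a_2\wedge a_3$ exists, replace $e^1$ by $(a_1,t)$. Otherwise replace it by $(t,b_1)$. Either way we contradict minimality.
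\end{proof}

Make the vertices of $B$ variables. A block of size three becomes a clause whose variables have the pairs $e^1,e^2,e^3$. A block of size two receives two of these switches, $e^i$ and $e^j$. Its clause also contains a \emph{constant}, that is, a new variable with the pair $(a_h,a_h)$, where $h$ is the third index. Call a variable $v$ \emph{on} if $t_v=b_v$ and \emph{off} if $t_v=a_v$. In $S^\circ$ every vertex of $B$ is on or off, and the clauses say that some vertex of each block is on.

A \emph{wire} between variables $v$ and $w$ is a sequence $v=z_0,z_1,\dots,z_{2r+1}=w$ with new interior variables, exclusions $\{z_{2j},z_{2j+1}\}$, and clauses $\{z_{2j-1},z_{2j}\}$. Each of these clauses may also contain a constant. We require that $v$ and $w$ cannot both be on in $S^\circ$.

\smallskip
\noindent{\it Claim 2.} Any two variables with pairs among $e^1,e^2,e^3$ can be joined by a wire.

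\begin{proof}[Proof of Claim 2]
Suppose that both have the same pair $e$. Take the chains from Lemma~\ref{clash}, and give $z_0,\dots,z_{2r+1}$ the pairs
\[
e_0,\ \bar e_0,\ e_1,\ \dots,\ \bar e_{k-1},\ e_k,\quad e'_l,\ \bar e'_{l-1},\ \dots,\ e'_1,\ \bar e'_0,\ e'_0 .
\]
The definitions of $\Rightarrow$ and of clashing show that this gives a system. If the variable with pair $e_j$ is on, where $j<k$, then the next one is off, and so the one with pair $e_{j+1}$ is on. The same holds from the other end. So if $v$ and $w$ were both on, the exclusion between $e_k$ and $e'_l$ would fail.

If $v$ and $w$ have different pairs $e^i$ and $e^j$, add a new block $\{v',w'\}$ with these pairs. Join $v$ to $v'$ and $w'$ to $w$ as above. The concatenation is a wire.
\end{proof}

Add a wire for every edge of $B$. Recording which vertices of $B$ are on gives a monotone map $\pi:S^\circ\to I(B)$. The ends of a wire enter its conditions only through exclusions. So turning off the vertices outside $\sigma$ is a deformation retraction of $\pi^{-1}(I(B)_{\ge\sigma})$ onto $\pi^{-1}(\sigma)$.

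The fibre $\pi^{-1}(\sigma)$ is a product with one factor for each wire. Each wire has an end which is off, say $z_0$. Turn $z_1$ on, then $z_2$ off, then $z_3$ on, and so on up to $z_{2r}$. By the definition of a system, the final assignment satisfies the conditions of the wire, and each operation maps the image of the previous ones into the factor. Each operation is monotone and comparable with the identity. So the factor is contractible, and $\pi$ is a homotopy equivalence by Quillen's lemma.
\end{proof}

\section{The homotopy types of $\Hom(G,H)$}

\begin{thm}\label{main}
Let $H$ be a connected graph with at least one edge. Exactly one of the following holds.
\begin{enumerate}
\item[(A)] For every graph $G$, every component of $\Hom(G,H)$ is aspherical.
\item[(U)] For every finite connected simplicial complex $K$ there is a connected graph $G$ such that some component of $\Hom(G,H)$ is homotopy equivalent to $K$.
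\end{enumerate}
Let $H_0$ be a stiff graph obtained from $H$ by folds. Then \textup{(A)} holds if and only if $X(H_0)$ has a symmetric flag flow, and if and only if every maximal symmetric flow on $X(H_0)$ is flag. In particular, it is decidable which case occurs.
\end{thm}
\begin{proof}
By (R1) we may assume $H=H_0$. Taking $K=S^2$ shows that (A) and (U) exclude each other. Maximal symmetric flows exist, since $X(H)$ is finite and the trivial flow is symmetric. So the theorem follows from two claims.

\smallskip
\noindent{\it Claim 1.} If some symmetric flow is flag, then (A) holds.

\begin{proof}[Proof of Claim 1]
Isolated vertices of $G$ contribute contractible factors, so we may delete them. By Lemmas~\ref{model} and~\ref{inherit}, $\Hom(G,H)$ is homotopy equivalent to a conditional lattice with a flag flow. Apply Proposition~\ref{asph} to each component.
\end{proof}

\noindent{\it Claim 2.} If some maximal symmetric flow is not flag, then (U) holds.

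\begin{proof}[Proof of Claim 2]
By Proposition~\ref{simulate} we need $B$ with $I(B)\simeq K$. Replacing a point by an edge and subdividing, we may assume that $K$ is the clique complex of a graph on $\{1,\dots,n\}$ with $n\ge2$. Take the blocks
\[
\{x_1,r_1\},\quad\{l_i,x_i,r_i\}\ \ (1<i<n),\quad\{l_n,x_n\}.
\]
Join $r_i$ to $l_{i+1}$ for $i<n$, and join $x_i$ to $x_j$ when $\{i,j\}\notin K$.

A set $\sigma\in I(B)$ without any $x_i$ would contain $r_1$, hence $r_2$, and so on, and it would miss the last block. So $\pi(\sigma)=\{i\mid x_i\in\sigma\}$ maps $I(B)$ to the face poset of $K$. The preimage of the faces of a simplex $\tau$ deformation retracts onto $\pi^{-1}(\tau)$, by adding the $x_i$ with $i\in\tau$.

Choose $j\in\tau$. Delete $r_j$, add $l_{j+1}$, delete $r_{j+1}$, and continue to the right end. Then delete $l_j$, add $r_{j-1}$, and continue to the left end. These operations contract $\pi^{-1}(\tau)$ to its element $\{x_i\mid i\in\tau\}\cup\{r_i\mid i<j\}\cup\{l_i\mid i>j\}$. By Quillen's lemma, $I(B)\simeq K$.
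\end{proof}
This completes the proof of the theorem.
\end{proof}

The trivial flow already gives a simple sufficient condition. A \emph{cube corner} in $H$ consists of vertices $v,x_1,x_2,x_3,y_1,y_2,y_3$, not necessarily distinct, such that $v$ is adjacent to all $x_i$, and $x_i$ is adjacent to $y_j$ exactly when $i\ne j$.

\begin{cor}\label{corner}
If $H$ has no cube corner, then every component of every $\Hom(G,H)$ is aspherical.
\end{cor}
\begin{proof}
Claim 1 above does not use stiffness, so it is enough to show that the trivial flow on $X(H)$ is flag. Otherwise, by symmetry, there are $A_1,A_2,A_3\le A$ in $X(H)$ which intersect pairwise but have no common vertex. For $\{i,j,k\}=\{1,2,3\}$ choose $x_i\in A_j\cap A_k$. Since $x_i\notin A_i=A_i^{\perp\perp}$, some $y_i\in A_i^\perp$ is not adjacent to $x_i$. Together with any $v\in A^\perp$, these vertices form a cube corner.
\end{proof}

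In a simple graph a cube corner gives two $4$-cycles $vx_1y_3x_2$ and $vx_1y_2x_3$ with a common edge. So the corollary covers all simple graphs in which each edge lies on at most one $4$-cycle, and in particular the targets of \cite{FKN,Ma}. It also covers the toroidal grids $C_m\,\square\,C_n$ with $m,n\ge5$, where the three edges $vx_i$ would have to be pairwise perpendicular.

On the other side, (U) holds as soon as one component of one complex $\Hom(G,H)$ is not aspherical. For example, it holds for $K_n$ with $n\ge4$, because $\Hom(K_2,K_n)\cong S^{n-2}$ \cite{BK}.

The problem \emph{$H$-recolouring} asks, given $G$ and two homomorphisms $G\to H$, whether they lie in the same component of $\Hom(G,H)$.

\begin{cor}\label{pspace}
In case \textup{(U)}, $H$-recolouring is PSPACE-complete.
\end{cor}
\begin{proof}
The problem lies in PSPACE by Savitch's theorem. By (R1) we may assume that $H$ is stiff. It is PSPACE-complete to decide whether two solutions of a $3$-CNF formula are connected by flips of single variables through solutions \cite{GKMP}.

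Given such a formula, discard its tautological clauses. Let $B$ have the occurrences of literals as vertices and the clauses as blocks, with edges between complementary literals. Let $R$ be the poset of consistent sets of literals which meet every clause. Passing from occurrences to their literals, and from literals to all their occurrences, gives monotone maps between $I(B)$ and $R$. Both composites are comparable with the identity. Also, $R$ is opposite to the poset of faces of the Boolean cube which consist of solutions. So the components of $I(B)$ correspond to the classes of solutions under flips.

Now apply Proposition~\ref{simulate}. For fixed $H$ the wires have bounded length, so $G$ is computed in polynomial time. The same is true of a homomorphism in the component belonging to a given solution: fill in the wires as in that proof, apply $\varphi$, and choose a vertex of the resulting cell.
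\end{proof}

\section{The homotopy type of $\Hom(G,K_{p/q})$}

For $p>2q$, the circular clique $K_{p/q}$ has vertex set $\mathbb Z_p$, two vertices being adjacent when their circular distance is at least $q$. In particular, $K_{(2q+1)/q}\cong C_{2q+1}$. We treat even cycles at the same time. The idea of lifting to the real line is taken from \cite{FIKNS}.

\begin{thm}\label{circ}
Let $H$ be a cycle, or $K_{p/q}$ with $p/q<4$. Then for connected $G$ every component of $\Hom(G,H)$ is contractible or homotopy equivalent to $S^1$. If $p/q\ge4$, then $K_{p/q}$ satisfies \textup{(U)}.
\end{thm}
\begin{proof}
The complex $\Hom(K_2,K_{p/q})$ is homotopy equivalent to the neighbourhood complex, whose facets are the arcs of $p-2q+1$ consecutive elements of $\mathbb Z_p$. For $p\ge4q$ this has the homotopy type of a sphere of odd dimension at least $3$, or of a non-empty wedge of spheres of even dimension at least $2$ \cite{AAFPP}. So (U) holds by Theorem~\ref{main}.

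For the first statement we may assume that $G$ has an edge. We may also assume $H\ne C_4$, since $C_4$ folds to $K_2$. Define $\theta:V(H)\to\mathbb R/\mathbb Z$ and $\delta<1/4$ as follows. For $K_{p/q}$ put $\theta(i)=i/p$ and $\delta=1/2-q/p$. For $C_n$ with $n\ge6$ even put $\theta(i)=i/n+i/2$ and $\delta=1/n$. Then $i$ and $j$ are adjacent exactly when $\theta(j)-\theta(i)$ is within $\delta$ of $1/2$ and, in the second case, $i$ and $j$ have different parity.

Fix a homomorphism $f:G\to H$. Let $\Lambda_v\subset\mathbb R$ be the set of lifts of the points $\theta(i)$, where in the second case $i$ has the parity of $f(v)$. Choose lifts $\tilde f(v)$ of $\theta(f(v))$. For $(v,w)\in E(G)$ let $c_{vw}\in\mathbb Z+\frac12$ be the number within $\delta$ of $\tilde f(w)-\tilde f(v)$. Let $\widetilde Y$ be the poset of families of non-empty sets $A_v\subset\Lambda_v$ with
\[
|y-x-c_{vw}|\le\delta\quad\text{for all }(v,w)\in E(G),\ x\in A_v,\ y\in A_w .
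\]
Each $A_v$ has diameter at most $2\delta<1/2$. Reduction modulo $1$ maps $\widetilde Y$ to the cells of $\Hom(G,H)$. Since $G$ is connected, its non-empty fibres are the orbits of the free action of $\mathbb Z$ by translation.

\smallskip
\noindent{\it Claim 1.} This map is a covering of a union of components.

\begin{proof}[Proof of Claim 1]
By \cite{BM} it is enough to show that cells below and above the image of $A$ have unique lifts below and above $A$. This is clear for smaller cells. For a larger cell, choose $g_v\in A_v$. Each vertex in its value at $v$ has a unique lift within $2\delta$ of $g_v$. Start from $|g_w-g_v-c_{vw}|\le\delta$, and replace first $g_v$ and then $g_w$ by such a lift. Each time, the new expression has absolute value at most $3\delta$ and is within $\delta$ of an integer. As $4\delta<1$, that integer is $0$.
\end{proof}

\noindent{\it Claim 2.} Every component of $\widetilde Y$ is contractible.

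\begin{proof}[Proof of Claim 2]
By compactness of spheres it is enough to treat the finite subposets given by $A_v\subset[-N,N]$. Filling the gaps in each $A_v$ deforms such a subposet onto the conditional lattice $W$ of pairs of tuples $(l,r)$ with
\[
l_v\le r_v\ \text{ in }\Lambda_v\cap[-N,N],\qquad r_w-l_v\le c_{vw}+\delta\ \text{ for }(v,w)\in E(G),
\]
ordered by inclusion of the intervals $[l_v,r_v]$. Let $\nea$ increase $r$ and keep $l$. Let $\sea$ increase $l$ and keep $r$. Axioms (F1), (F1$^*$) and (F3) are immediate.

If $(l,r)\nea(l,r')$ and $(l,r)\le(l'',r'')$, then $(l'',r'')\sea(l,r'')$ and $(l,\max(r',r''))\in W$. This is (F2). If $(l,r)\sea(l',r)$ and $(l'',r'')\le(l,r)$, then $(l'',r'')\nea(l'',r)$ and $(\max(l',l''),r)\in W$. This is (F2$^*$).

Every non-trivial move increases $\sum_v(l_v+r_v)$, so each component of $W$ has a fixed element. Distinct fixed elements are incomparable, because $(l,r)\le(l'',r'')$ implies that both move to $(l,r'')$. By Proposition~\ref{fix}, each component of $W$ is contractible.
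\end{proof}

The component of $f$ is therefore a $K(\pi,1)$ with $\pi$ a subgroup of $\mathbb Z$. So it is contractible or homotopy equivalent to $S^1$.
\end{proof}

\end{document}
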